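# Extreme Waves of Unbounded Amplification in Three-Dimensional Repulsive Bose Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dilute minority component in an immiscible Bose-Einstein condensate experiences an effective attraction and can host rogue waves, with density amplification 9 for the Peregrine soliton and $(2k+1)^2$ at order $k$. This description is a reduction that holds only while the wave stays dilute. Here we treat the full, non-integrable, three-dimensional two-component Gross-Pitaevskii equations and prove a threshold law for extreme events. Below an explicit energy, every localized minority cloud falls into one of two classes. In the first, its integrated squared density stays below a constant divided by its atom number. In the second, which includes all states of negative energy, the density contrast of the mixture repeatedly exceeds an explicit fraction of the bath density, however dilute the cloud is initially. No symmetry is assumed, and the couplings and masses are arbitrary within the repulsive immiscible regime. For sufficiently wide Gaussian packets of small amplitude $\mathcal A$, the contrast is amplified by a factor of at least order $\mathcal A^{-2}$, and the minority peak by at least order $\mathcal A^{-1}$, within an explicit time. The proof uses a virial identity localized to a contracting subsonic cone.

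## I. Introduction

Rogue waves (RWs) are localized excitations that rise far above the medium from which they form. Their standard prototypes are the rational solutions of the one-dimensional (1D) focusing nonlinear Schrödinger equation (NLS). The Peregrine soliton (PS) [1] amplifies the density by a factor of 9, and the higher-order RW (HORW) of order $k$ amplifies it by up to $(2k+1)^2$ [2].

Ultracold gases give access to these waves even when all interactions are repulsive. As noted by Dutton and Clark [3], a minority component in an immiscible bath approximately obeys a focusing NLS with coupling $g_{\rm eff}=g_{22}-g_{12}^2/g_{11}<0$. This reduction underlies a realization of the Townes soliton [4], as well as the prediction [5] and observation [6] of the PS in a Bose-Einstein condensate (BEC). Wide Gaussian packets are a convenient seed [5,7], and tuned interaction quenches produce HORWs with $k\le4$ in simulations [8]. Chabchoub *et al.* [9] review these developments and point to Gaussian-seeded focusing in higher dimensions as an open direction. More recent studies address Talanov focusing in the vector NLS [10] and high-amplitude waves from radial dam breaks in a planar droplet model [11].

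The reduction, however, cannot say how high a wave in the mixture becomes. It requires a small minority density, which is exactly what an extreme event violates. In three dimensions (3D) the reduced equation collapses [12,13], whereas the mixture has global smooth solutions. Stationary droplets and bubbles beyond the reduction are known [14,15], but their existence does not imply that a dilute cloud ever becomes dense. The bath could take up energy as sound and stop the focusing early.

We prove that this does not happen. For the full 3D mixture we obtain i) a sharp threshold within an explicit energy range, ii) a lower bound on the height of the event that is independent of the initial density, iii) a separate bound for the minority component, and iv) a bound on the formation time. The amplification exceeds that of any fixed member of the RW hierarchy, and it occurs on an open set of initial states. To our knowledge, no such lower bound was previously available for a repulsive mixture.

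Section II introduces the model, states the result and applies it to Gaussian packets. Section III contains the proof. Section IV relates the argument to collapse in other media, and Section V discusses its limits and future directions.

## II. Theoretical considerations of extreme waves in 3D mixtures

### A. The two-component model

Consider a bath $\psi$ of asymptotic density $n_b$ and a localized minority component $\phi$ in $\mathbb R^3$. We measure densities in units of $n_b$, time in $\hbar/(g_{11}n_b)$, and length in $\hbar/\sqrt{m_1g_{11}n_b}$. Set

$$
m=\frac{m_2}{m_1},\qquad \gamma=\frac{g_{12}}{g_{11}}>0,\qquad \beta=\frac{g_{22}}{g_{11}}>0,\qquad g=\gamma^2-\beta=-\frac{g_{\rm eff}}{g_{11}} .
$$

Immiscibility means $g>0$, which we assume throughout. Write

$$
\rho=|\psi|^2,\qquad n=|\phi|^2,\qquad \eta=\rho-1,\qquad \zeta=\eta+\gamma n .
$$

After removal of constant frequencies, the coupled Gross-Pitaevskii equations (GPEs) read exactly

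$$
i\psi_t=-\tfrac12\Delta\psi+\zeta\psi,\qquad i\phi_t=-\tfrac1{2m}\Delta\phi+(\gamma\zeta-gn)\phi . \tag{1}
$$

The reduction of Ref. [3] consists in setting $\zeta=0$. We make no such approximation.

With $\|\cdot\|$ denoting the $L^2$ norm, the conserved minority number and energy are

$$
N=\int n,\qquad E=K_1+K_2+\tfrac12\|\zeta\|^2-\tfrac g2P, \tag{2}
$$

where

$$
K_1=\tfrac12\|\nabla\psi\|^2,\qquad K_2=\tfrac1{2m}\|\nabla\phi\|^2,\qquad P=\int n^2 .
$$

We also write $K=K_1+K_2$ and $u=\psi-1$. Initial states satisfy $u,\phi\in H^4$, $\phi\ne0$ and $I=\int|x|^2n(x,0)\,dx<\infty$.

Such solutions are global. The nonlinearity is a cubic polynomial, so the standard $H^1$ local theory applies and propagates both $H^4$ regularity and finite variance [16,17]. Since $\eta\ge-1$, we have $\zeta^2-gn^2\ge\eta^2+\beta n^2-2\gamma n$. Hence $E+\gamma N$ bounds $K$, $\|\eta\|^2$ and $P$. Together with $\frac{d}{dt}\|u\|^2\le2\|\zeta\|\|u\|$, this bounds the $H^1$ norm on finite time intervals.

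### B. Threshold for extreme events

Let $Q$ be the positive radial ground state of $-\Delta Q+Q=Q^3$ in $\mathbb R^3$, and let $M_Q=\|Q\|^2$. Define

$$
K_c=\frac{3M_Q^2}{8m^3g^2N},\qquad n_*=\frac{\min(m,1/m)}{160\max(1,\gamma^2)} . \tag{3}
$$

For $E<K_c/3$, introduce the positive quantities

$$
\alpha=\min\Big\{1,\,1-\frac{3E}{K_c}\Big\},\qquad \Gamma=\Big(1-\frac\alpha2\Big)K_c-3E,\qquad T_*^2=\frac{3\,(mI+250N/m)}{\Gamma}. \tag{4}
$$

For $E<0$ these reduce to $\alpha=1$ and $\Gamma=K_c/2+3|E|$.

**Theorem.** *Let $E<K_c/3$. Then $K_2(0)\neq K_c$, and the following hold.*

*(i) If $K_2(0)<K_c$, then for all times*

$$
P(t)\le \frac{M_Q^2}{2m^3g^3N}. \tag{5}
$$

*(ii) If $K_2(0)>K_c$, which is automatic for $E\le0$, there are arbitrarily large times at which*

$$
\max_x n>\alpha n_*\qquad\text{or}\qquad \max_x|\rho-1|>\tfrac1{40}. \tag{6}
$$

*(iii) If $K_2(0)>K_c$, there are also arbitrarily large times at which*

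$$
P>P_*,\qquad\text{and hence}\qquad \max_x n>P_*/N . \tag{7}
$$

*Here $P_*>0$ depends only on $m,\gamma,g,\alpha$.*

*If the initial fields are real, each of the events (6) and (7) occurs at some time in $[0,T_*]$.*

For negative energy, the thresholds in Eq. (6) do not depend on the initial state at all. Parts (i) and (iii) concern the same observable. At fixed $\alpha$ and large $N$, it either stays of order $1/N$ forever or keeps returning to order one. All hypotheses are strict inequalities, so they persist under small perturbations of either component.

### C. Dynamical seeding by Gaussian wave packets

Take the 3D version of the Gaussian initial condition of Refs. [5,7,9],

$$
\phi(x,0)=\mathcal A\,e^{-|x|^2/2\sigma^2},\qquad \psi(x,0)=\sqrt{1-\nu|\phi(x,0)|^2},\qquad \nu\ge0. \tag{8}
$$

The choice $\nu=\gamma$ describes a bath that has adjusted to the minority. The choice $\nu=1$ describes a local transfer of atoms at uniform total density. Define $g_\nu=g-(\gamma-\nu)^2$ and $\Xi=mg_\nu\mathcal A^2\sigma^2$.

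**Corollary.** *Fix $\nu$ with $g_\nu>0$, and fix $\Xi\ge5$. For all sufficiently small $\mathcal A$, during $0\le t\le4m\sigma^2$:*

*(a) the contrast $\max_x\max(n,|\rho-1|)$ grows from $\max(1,\nu)\mathcal A^2$ to more than $n_*$;*

*(b) the minority peak grows from $\mathcal A^2$ to more than $c\mathcal A$, with $c>0$ independent of $\mathcal A$.*

*Both events recur at arbitrarily late times.*

*Proof.* Initially $\zeta=(\gamma-\nu)n$, and Gaussian integration gives

$$
N=\pi^{3/2}\mathcal A^2\sigma^3,\quad I=\tfrac32\sigma^2N,\quad P=\frac{\mathcal A^2N}{2^{3/2}},\quad K_2=\frac{3N}{4m\sigma^2},\quad K_1\le\frac{3\nu^2P}{8\sigma^2(1-\nu\mathcal A^2)} .
$$

For small $\mathcal A$ it follows that

$$
E=\frac{N}{m\sigma^2}\Big[\frac34-\frac{\Xi}{2^{5/2}}+O(\mathcal A^2)\Big]\le-\frac{N}{8m\sigma^2}.
$$

Thus $\alpha=1$ and $T_*^2\le12m^2\sigma^4+2000\sigma^2$. This is at most $16m^2\sigma^4$ for small $\mathcal A$, since $\sigma\propto\mathcal A^{-1}$. Finally, $n_*<1/40$ and $N\propto\mathcal A^{-1}$, so the Theorem gives both claims. ∎

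Relative to its initial peak, the minority is therefore amplified by more than $(2k+1)^2$ as soon as $\mathcal A$ is small enough that $\mathcal A<c/(2k+1)^2$. In the opposite regime, $\nu=\gamma$ gives $K_2(0)/K_c=2\pi^3\Xi^2/M_Q^2$ and $E\le K_2(0)(1+O(\mathcal A^2))$. Packets with small $\Xi$ and $\mathcal A$ thus fall under part (i).

The $^{87}$Rb scattering lengths quoted in Ref. [9] are $(a_{11},a_{22},a_{12})=(100.86,94.57,98.9)\,a_0$. They give $m=1$, $\gamma\approx0.981$, $g\approx0.0239$, $g_{\nu=1}\approx0.0235$ and $n_*=1/160$. The condition $\Xi\ge5$ then requires $\sigma\gtrsim15/\mathcal A$. More strongly immiscible mixtures would need smaller clouds.

## III. Virial analysis of the full mixture

### A. The energy barrier: proof of part (i)

The sharp Gagliardo-Nirenberg inequality in 3D [18] states that

$$
\int|\phi|^4\le\frac{4}{3^{3/2}M_Q}\|\phi\|\,\|\nabla\phi\|^3 .
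$$

In our notation it gives

$$
\tfrac g2P\le\tfrac23K_2^{3/2}K_c^{-1/2},\qquad E\ge K_2-\tfrac23K_2^{3/2}K_c^{-1/2}. \tag{9}
$$

The last expression is positive for $0<K_2\le K_c$ and equals $K_c/3$ at $K_2=K_c$. Hence $K_2(t)\ne K_c$ for all $t$, and by continuity $K_2-K_c$ keeps its sign. If $E\le0$, that sign is positive.

If $K_2<K_c$, Eq. (9) gives $P\le4K_c/(3g)$, which is Eq. (5).

From now on $K_2>K_c$. Then $E<K_2/3$, and Eq. (2) yields

$$
K_1+\tfrac23K_2+\tfrac12\|\zeta\|^2\le\tfrac g2P. \tag{10}
$$

### B. Conservation laws and a contracting weight

Define

$$
j=\operatorname{Im}\bar\psi\nabla\psi,\qquad J=\operatorname{Im}\bar\phi\nabla\phi,\qquad W=\tfrac12(\zeta^2-gn^2),
$$

$$
\Sigma_{kl}=\operatorname{Re}\big(\partial_k\bar\psi\,\partial_l\psi+m^{-1}\partial_k\bar\phi\,\partial_l\phi\big).
$$

The matrix $\Sigma$ is positive semidefinite, and $E=\int(\frac12\operatorname{tr}\Sigma+W)$. Using $\rho\nabla\zeta+n\nabla(\gamma\zeta-gn)=\nabla(\zeta+W)$, Eq. (1) gives

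$$
\rho_t=-\operatorname{div}j,\qquad n_t=-\tfrac1m\operatorname{div}J,\qquad
(j+J)_t=-\operatorname{div}\Sigma+\nabla\Big(\frac{\Delta\rho}4+\frac{\Delta n}{4m}-\zeta-W\Big). \tag{11}
$$

The linear pressure term $\zeta$ is not controlled by the energy and has to be removed. When $\psi$ has no zeros, let $v=j/\rho$, which is curl free, and let $a=\frac12\nabla\rho$. Then $|\nabla\psi|^2=|a|^2/\rho+\rho|v|^2$, and Bernoulli's law reads

$$
v_t=\nabla\big(-\zeta+\tfrac14\Delta\ln\rho+Z\big),\qquad Z=\tfrac12\big(|a|^2/\rho^2-|v|^2\big). \tag{12}
$$

The momentum $p=j-v+J=\eta v+J$ therefore obeys

$$
p_t=-\operatorname{div}\Sigma-\nabla\Big[W+Z-\tfrac14\Delta\big(\eta-\ln\rho+n/m\big)\Big]. \tag{13}
$$

Fix $T>0$. For $0\le t<T$, set

$$
\tau=T-t,\qquad h=\tau^2,\qquad R=\frac\tau8,\qquad y=\sqrt{1+\frac{|x|^2}{R^2}},\qquad z=\frac1y,
$$

$$
\Phi=hR^2(y-1),\qquad X=\nabla\Phi=hz\,x .
$$

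The radius $R$ contracts at one eighth of the speed of sound of the bath. Direct differentiation, using $\partial_\tau y=-(y-z)/\tau$, gives

$$
\nabla X\le hz\,\mathrm{Id},\qquad \operatorname{div}X=h\omega,\quad \omega=2z+z^3,\qquad \Delta^2\Phi=-960z^7, \tag{14}
$$

$$
|X_t|^2=\frac{h^2}{64}(1-z^2)(3-z^2)^2\le\frac9{32}h^2(1-z), \tag{15}
$$

$$
0\le-\Phi_t=\frac{\tau^3}{64}(y-1)(3-z)\le\tau|x|^2, \tag{16}
$$

$$
\Phi_{tt}=\frac h{64}(y-1)(6-6z+z^2+z^3)\ge\frac h{32}(1-z). \tag{17}
$$

Equation (16) uses $3-z\le y+1$. Equation (17) uses $y-1\ge1-z$ and the fact that the cubic decreases to 2 on $[0,1]$. We also note that $3-\omega=(1-z)(3+z+z^2)$ lies between $3(1-z)$ and $5(1-z)$.

The quantum pressure of the bath enters the virial identity with the sign that opposes focusing. We compensate for it with

$$
\mathcal C=\int v\cdot\nabla G\zeta,\qquad G=(4-\Delta)^{-1}.
$$

Let $U=-\Delta G=1-4G$. This operator is self-adjoint on $L^2$, with $0\le U\le1$. Since $4G$ is convolution with a probability density, $|Uf|\le\sup f-\inf f$ for real $f$. Moreover, $\|\nabla Gf\|\le\|f\|/4$.

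The functional on which the proof rests is

$$
\mathcal V(t)=\int X\cdot p-m\int\Phi_t\,n+\tfrac54h\,\mathcal C . \tag{18}
$$

### C. The virial inequality

**Proposition.** *Let $0<\alpha\le1$. At any time $t<T$ at which*

$$
n\le\alpha n_*\quad\text{and}\quad|\eta|\le\tfrac1{40}\quad\text{on }\mathbb R^3, \tag{19}
$$

*one has*

$$
\mathcal V'\le h\Big[3E-\Big(1-\frac{2\alpha}5\Big)K_2-\frac{K_1}{50}\Big]+240\Big(\frac Nm+\|\eta\|^2\Big)+10\|\zeta\|^2 . \tag{20}
$$

*Proof.* By Eqs. (3) and (19),

$$
\gamma n\le\frac1{160},\qquad gn\le\gamma^2n\le\frac{\alpha\min(m,1/m)}{160}. \tag{21}
$$

Differentiate Eq. (18) using Eqs. (11), (13) and (14). The term $\int X_t\cdot J$ cancels against $-m\int\Phi_tn_t$, which leaves

$$
\begin{aligned}
\mathcal V'={}&\int\big[\nabla X:\Sigma+h\omega(W+Z)\big]+\Big[\int\eta X_t\cdot v-m\int\Phi_{tt}n\Big]+\tfrac54h\,\mathcal C'\\
&-\tfrac52\tau\,\mathcal C+240\int z^7\big(\eta-\ln\rho+n/m\big).
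\end{aligned} \tag{22}
$$

We estimate these contributions in turn.

*Step 1: the stress.* By Eq. (14), the first integral divided by $h$ is at most

$$
3E+\int\Big[(z-\tfrac32)\operatorname{tr}\Sigma+\omega Z-(3-\omega)W\Big].
$$

The coefficient of $|\nabla\phi|^2$ is at most $-1/(2m)$. The coefficients of $|a|^2$ and $|v|^2$ are, respectively,

$$
\frac{z-3/2}{\rho}+\frac{\omega}{2\rho^2}\le\frac{3-\rho}{2\rho^2}\le1.066,
$$

$$
(z-\tfrac32)\rho-\frac\omega2=-\frac32-(\tfrac32-z)\eta-\frac{z^3}2\le-1.4625 .
$$

By Eq. (21),

$$
-(3-\omega)W\le-\tfrac32(1-z)\zeta^2+\tfrac52(1-z)gn^2\le-\tfrac32(1-z)\zeta^2+\tfrac m{64}(1-z)n .
$$

The first integral divided by $h$ is therefore bounded by

$$
3E-K_2+1.066\|a\|^2-1.4625\|v\|^2-\tfrac32\int(1-z)\zeta^2+\tfrac m{64}\int(1-z)n. \tag{23}
$$

*Step 2: the motion of the weight.* Since $|\eta|\le|\zeta|+\gamma n$, Eq. (15) and Young's inequality give

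$$
\frac{|\eta X_t\cdot v|}{h}\le\tfrac32(1-z)\zeta^2+\tfrac3{64}|v|^2+\tfrac m{64}(1-z)n+\frac{9\gamma^2n}{2m}|v|^2 .
$$

By Eqs. (17) and (21), the second bracket in Eq. (22), divided by $h$, is at most

$$
0.075\|v\|^2+\tfrac32\int(1-z)\zeta^2-\tfrac m{64}\int(1-z)n. \tag{24}
$$

The weighted integrals in Eqs. (23) and (24) cancel exactly.

*Step 3: the correction.* Put $b=\frac\gamma2\nabla n$ and $f=\frac\gamma mJ$. Then

$$
\nabla\zeta=2(a+b),\qquad \zeta_t=-\operatorname{div}(\rho v+f).
$$

Because $v$ is curl free, $\nabla\operatorname{div}v=\Delta v$. Equation (12) then gives

$$
\mathcal C'=\int(\rho v+f)\cdot Uv+\int\big(-\zeta+\tfrac14\Delta\ln\rho+Z\big)U\zeta .
$$

We use the two identities

$$
-\zeta+\tfrac14\Delta\zeta=-\tfrac14G^{-1}\zeta,\qquad \nabla(\ln\rho-\zeta)=-2\Big(\frac\eta\rho a+b\Big).
$$

Integration by parts yields

$$
\mathcal C'=\int(\rho v+f)\cdot Uv-\|a+b\|^2+\int\Big(\frac\eta\rho a+b\Big)\cdot U(a+b)+\int Z\,U\zeta . \tag{25}
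$$

Here $|\eta/\rho|\le1/39$ and $|U\zeta|\le\frac2{40}+\frac1{160}=\frac9{160}$. Since $0\le U\le1$, we also have

$$
-\|a+b\|^2+\int b\cdot U(a+b)\le-\|a\|^2+2\|a\|\|b\| .
$$

Consequently,

$$
\begin{aligned}
\mathcal C'\le{}&\Big(\frac{41}{40}+\frac9{320}\Big)\|v\|^2-\Big(1-\frac1{39}-\frac9{320}\cdot\frac{40^2}{39^2}\Big)\|a\|^2\\
&+\Big(2+\frac1{39}\Big)\|a\|\|b\|+\|f\|\|v\| ,
\end{aligned}
$$

so that

$$
\tfrac54\mathcal C'\le1.317\|v\|^2-1.18\|a\|^2+2.54\|a\|\|b\|+1.25\|f\|\|v\| .
$$

Now $|b|\le\gamma\sqrt n|\nabla\phi|$ and $|f|\le\gamma\sqrt n|\nabla\phi|/m$. By Eq. (21), both $\|b\|^2$ and $\|f\|^2$ are at most $\alpha K_2/80$. Young's inequality bounds the last two terms by

$$
0.08\|a\|^2+20.2\|b\|^2+0.04\|v\|^2+9.8\|f\|^2 .
$$

Therefore

$$
\tfrac54\mathcal C'\le1.357\|v\|^2-1.1\|a\|^2+0.375\,\alpha K_2. \tag{26}
$$

*Step 4: the remainders.* We have

$$
\tfrac52\tau|\mathcal C|\le\tfrac58\tau\|v\|\|\zeta\|\le0.01\,h\|v\|^2+10\|\zeta\|^2 .
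$$

Since $0\le\eta-\ln\rho\le\eta^2$, the last term of Eq. (22) is at most $240(\|\eta\|^2+N/m)$.

Adding the four steps, the coefficients of $h\|a\|^2$ and $h\|v\|^2$ are $-0.034$ and $-0.0205$. As $K_1\le\|a\|^2+\|v\|^2$, Eq. (20) follows. ∎

### D. Growth of the contrast: proof of part (ii)

Equation (10) and $g<\gamma^2$ give $\|\zeta\|^2\le\gamma^2P$, and hence $\|\eta\|^2\le4\gamma^2P$. Under Eq. (19) we also have $\gamma^2P\le N/(160m)$. With $K_2>K_c$ and the definition (4), Eq. (20) becomes

$$
\mathcal V'\le-h\Big(\Gamma+\frac{\alpha K}{50}\Big)+\frac{247N}{m}. \tag{27}
$$

Suppose that the event (6) does not occur on $[0,T]$, so that Eq. (19) holds there. Since $\mathcal V\to0$ as $t\to T$, integration gives

$$
\frac{\Gamma T^3}3\le\mathcal V(0)+\frac{248NT}m . \tag{28}
$$

The constant 247 has been rounded up for later use.

For real initial fields, $p$ and $\mathcal C$ vanish at $t=0$, and Eq. (16) gives $\mathcal V(0)\le mIT$. Equation (28) then forces $T<T_*$. Thus the event occurs in $[0,T_*]$.

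For general initial fields, $p(\cdot,0)\in L^1$ and $|X(x,0)|\le T^2\min(|x|,T/8)$. Dominated convergence gives $\int X\cdot p=o(T^3)$, and the other terms of $\mathcal V(0)$ are $O(T^2)$. Equation (28) therefore fails for large $T$.

The hypotheses, and the constants $\alpha$ and $\Gamma$, are preserved by the flow. The argument can thus be restarted at any time, which proves part (ii). ∎

### E. Growth of the minority peak: proof of part (iii)

Suppose that $P\le P_*\le1$ on $[0,T]$, where $T\ge1$ and $P_*$ will be chosen small. In this subsection, $C$ depends only on $m,\gamma,g,\alpha$. By Eq. (10), $K_c<K_2$ and $-gP/2\le E<K_c/3$,

$$
K+\|\zeta\|^2+\|\eta\|^2+K_c+\Gamma\le CP_* . \tag{29}
$$

In particular, Eq. (3) gives $N\ge1/(CP_*)$, and so $T_*\ge1$ for small $P_*$.

Small energy does not imply the pointwise condition (19), and the bath may even vanish somewhere. We show that such times contribute too little to spoil Eq. (28).

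*Step 1: a functional defined at all times.* Let $F(\psi)=\chi(|\psi-1|)\arg\psi$, where $\chi$ is smooth, equals 1 on $[0,\frac12]$ and vanishes beyond $\frac34$. Define $\mathcal V$ by Eq. (18), now with

$$
\theta=F(\psi),\qquad v=\nabla\theta,\qquad p=j-v+J .
$$

This agrees with the previous definition whenever $\|u\|_\infty<\frac12$.

Let $w=(u,\phi)$. Call a time *good* if $\|w\|_\infty\le\min(1/100,\sqrt{\alpha n_*})$. At good times Eq. (19) holds, and hence so does Eq. (27).

*Step 2: a bound at the other times.* The chain rule gives $\theta_t=-\zeta+\operatorname{div}Y+\tilde Z$, where

$$
Y_k=\tfrac12dF(\psi)[i\partial_k\psi],\qquad 
\tilde Z=\zeta\big(1-dF(\psi)[i\psi]\big)-\tfrac12\sum_kd^2F(\psi)[\partial_k\psi,i\partial_k\psi].
$$

Thus Eq. (13) is replaced by

$$
p_t=-\operatorname{div}\Sigma-\nabla\Big[W+\tilde Z+\operatorname{div}\big(Y-\tfrac14\nabla\rho\big)-\frac{\Delta n}{4m}\Big]. \tag{30}
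$$

Let $\Omega=\{x:|u|>\frac12\}$. Sobolev's inequality gives

$$
|\Omega|+\int_\Omega|u|^2\le C\|u\|_6^6\le CK_1^3\le C .
$$

Outside $\Omega$ one has

$$
dF(\psi)[i\psi]=1,\qquad j-v=\eta v,\qquad Y-\tfrac14\nabla\rho=-\frac{\eta\nabla\rho}{4\rho},
$$

and the last two expressions are bounded by $C|\eta||\nabla\psi|$. On $\Omega$, both $j-v$ and $Y-\frac14\nabla\rho$ are bounded by $C|u||\nabla\psi|$. Everywhere, $|\tilde Z|\le C|\nabla\psi|^2+C|\zeta|\mathbf 1_\Omega$. By Cauchy-Schwarz and Eq. (29), the quantities

$$
\Sigma,\qquad W,\qquad \tilde Z,\qquad j-v,\qquad Y-\tfrac14\nabla\rho
$$

all have $L^1$ norm at most $C$.

The weight satisfies $|\nabla X|+|X_t|\le Ch$, $|\nabla\operatorname{div}X|\le C\tau$ and $\Phi_{tt}\ge0$. Hence the derivative of the first two terms of Eq. (18) is at most $240N/m+C(1+h)$.

For the third term, $|\mathcal C|\le C$ and

$$
\mathcal C'=\int\Big(j+\frac\gamma mJ\Big)\cdot Uv-\int\zeta\, U\zeta-\int Y\cdot U\nabla\zeta+\int\tilde Z\,U\zeta\le C\big(1+\|w\|_\infty^2\big).
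$$

The inequality follows from $\|j\|+\|J\|+\|\nabla\zeta\|\le C(1+\|w\|_\infty)$ and $\|U\zeta\|_\infty\le C(1+\|w\|_\infty^2)$.

At a time that is not good, $1+\|w\|_\infty^2\le C\|w\|_\infty^4$. Combining these bounds with Eqs. (27) and (29), we obtain for every $t<T$

$$
\mathcal V'\le-h\Big(\Gamma+\frac{\alpha K}{50}\Big)+\frac{247N}m+C(1+h)\|w\|_\infty^4 . \tag{31}
$$

*Step 3: dispersion controls the last term.* We use the 3D Strichartz estimate

$$
\|e^{it\Delta}w_0\|_{L^4_tL^\infty_x}\le C\|\nabla w_0\|
$$

(see Lemma 3.1 of Ref. [19]). The gradient of the right-hand sides of Eq. (1), with the Laplacians omitted, is bounded by $C(1+|w|^2)|\nabla w|$.

On a time interval $\Lambda$ of length $\ell$, put $S=\|\nabla w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_tL^\infty_x}$. For any $t_0\in\Lambda$, Duhamel's formula gives

$$
S\le C\|\nabla w(t_0)\|+C\ell S+C\ell^{1/2}S^3 .
$$

Fix a small $\ell_0\le1$. If $\ell\le\ell_0$ and $P_*$ is small, a continuity argument in the interval yields $S\le C\|\nabla w(t_0)\|$. Choose $t_0$ to minimize $K$ on $\Lambda$. For $\ell_0/2\le\ell\le\ell_0$, this gives

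$$
\int_\Lambda\|w\|_\infty^4\,dt\le C\big(\min_\Lambda K\big)^2\le CP_*\int_\Lambda K\,dt .
$$

Partition $[0,T]$ into such intervals. On each of them, $1+h$ varies by a factor of at most 3. Summing, we find

$$
\int_0^T(1+h)\|w\|_\infty^4\,dt\le CP_*\int_0^ThK\,dt+CP_*^2T. \tag{32}
$$

Now integrate Eq. (31) and insert Eq. (32). For small $P_*$, the first term from Eq. (32) is absorbed by $\frac\alpha{50}\int hK$. The second contributes at most $NT/m$, because $N\ge1/(CP_*)$. We recover Eq. (28).

The conclusion of Section III D now applies unchanged, since $F$ vanishes on the real axis and $p\in L^1$. It gives $P>P_*$ at the stated times. Finally, $P\le N\max_xn$, which completes the proof. ∎

## IV. Broader perspective: collapse in other dispersive media

For the scalar NLS, the variance argument goes back to Vlasov, Petrishchev and Talanov [12] and to Glassey [13]. Localized versions are due to Ogawa and Tsutsumi [20]. The barrier of Section III A is that of Holmer and Roudenko [21], who also treated nonradial solutions of infinite variance [22]. For real data with $E<0$, Glassey's argument bounds the collapse time of the reduced equation by $\sqrt{mI/(3|E|)}$. For wide clouds our bound on $T_*$ is at most about $\sqrt3$ times this value, although the mixture itself never collapses.

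The closest analogue of Eq. (1) is the Zakharov system, in which a Schrödinger field couples to linear sound. Merle [23] introduced a virial identity for that system. Guo, Nakanishi and Wang [24] obtained a radial dichotomy below the ground state, and J. Liu [25] recently proved finite-time blow-up for radial solutions of negative energy. These results do not apply to the mixture, whose bath is nonlinear and has a quantum pressure. A term of the latter kind is known to oppose collapse in plasmas [26].

Two features of the present argument deal with these differences and with the absence of symmetry. First, the time-dependent weight, in the spirit of the test-function method of Mitidieri and Pohozaev [27], produces the favorable term $-m\int\Phi_{tt}n$. This absorbs the attraction acting outside the cone, while the cone contracts slowly enough for the momentum of the sound to be controlled. Second, the correction $\mathcal C$ exchanges the quantum pressure for kinetic energy of the flow. The multiplier $U$ is, in our units, the square of the Bogoliubov multiplier used in Gross-Pitaevskii scattering theory [28].

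## V. Outlook and future perspectives

We have shown that effective attraction in a 3D repulsive mixture drives extreme events beyond the regime in which that attraction is derived. Any localized cloud of negative energy, however dilute, produces a density contrast above a fixed fraction of the bath density, and it does so repeatedly. The conclusion holds for the full GPEs and needs neither integrability nor a tuned waveform.

The result has definite limits. Part (ii) does not identify which component carries the order-one contrast. For the minority alone we prove the weaker amplification $c/\mathcal A$, with a constant that is not explicit. The theorem gives no profile for the event and does not assert that it subsequently disappears, as the PS does. It concerns a localized minority in a homogeneous bath, so it does not cover the elongated trap of Ref. [6]. The numerical constants have not been optimized.

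A natural next step is to prove an order-one bound for the minority alone, which would seem to require control of vortex rings in the bath. The planar problem near the Townes threshold also remains open, since the negative term $-K_2$ in Eq. (23) is absent in two dimensions. Extensions to traps, to a uniform minority background and to several minority components would bring the analysis closer to current experiments.
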